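\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}\newcommand{\de}{{\delta,\epsilon}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
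\newcommand{\bJ}{\mathbf{J}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\QFl}{Q_{\mathrm{Fl}}}
\newcommand{\KFl}{\mathbf{K}_{\mathrm{Fl}}}
\newcommand{\uFl}{\mathbf{u}_{\mathrm{Fl}}}
\newcommand{\Ed}{\mathcal{E}^{\mathrm{disp}}}
\newcommand{\Ef}{\mathcal{E}^{\mathrm{force}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{1_{\{r>s\}}}

\begin{document}

\title{A direct derivation of the Flamant solution for a nonlinear elastic wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engl, Plucinsky, and Tobasco recently proved that a truncated hyperelastic wedge, subjected to small displacements or forces at its two ends, deforms to leading order according to the Flamant solution. We give a short proof of their theorem in its full generality. Using a pointwise inequality, we expand the energy of a competitor about the Flamant field that has the same relative displacement of the ends. The linear term is negligible because the Flamant stress is in equilibrium, and the remainder is coercive by geometric rigidity. This one estimate gives both the limiting energy and the strong asymptotics of almost minimizers, in the displacement and force problems alike. Besides the trace and Poincar\'e inequalities, we quote only the $L^2$ Friesecke--James--M\"uller inequality on a fixed domain.
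\end{abstract}
\subjclass[2020]{74G65, 74G70, 74B20}
\keywords{Flamant solution; nonlinear elasticity; linearization; geometric rigidity}

\maketitle

\section{Introduction}

A point force at the tip of a linear elastic wedge produces a purely radial stress that decays like $1/r$. This is the \emph{Flamant solution} \cite{Fla}; see \cite{Bar}, and \cite{Tin} for anisotropic media. Its strain is unbounded and its energy is infinite, so the variational theory of linearization begun in \cite{DNP} does not directly apply to it. Engl, Plucinsky, and Tobasco \cite{EPT} showed that it is nevertheless a limit of nonlinear elasticity. They remove a tip of length $\delta$, impose data of size $\e$, and prove that almost minimizers follow the Flamant solution outside a core of radius $\max\{\delta,\e\}$ as $\delta,\e\to0$.

The proof in \cite{EPT}, which to our knowledge is the only one, follows the pattern of $\Gamma$-convergence. It starts from an $L^p$ rigidity inequality whose constant is uniform under bi-Lipschitz changes of the domain. It then passes to logarithmic variables, proves weak compactness and lower semicontinuity, and solves the limit problems by duality. A further argument with polar decompositions upgrades weak convergence to strong convergence. In this paper we replace these steps with a single stability inequality, Proposition \ref{prop:stab}. We use no weak limits, no limit functional, and no rigidity in $L^p$ for $p\ne2$.

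Our ingredients have precedents. Estimating the energy gap above a small equilibrium is an established route to minimality and uniqueness; see \cite{Zha,CK}, and \cite{SS} for an argument based on geometric rigidity. Closest to our Lemma \ref{lem:point} are the pointwise lower bounds of \cite{FT,CDKM} and their continuum version in \cite{NS}, where the energy gap is also used to control almost minimizers in $W^{1,2}$. Those works gain convexity by adding a null Lagrangian to the energy. As the wedge has free sides, we keep a nonconvex remainder instead. The cutoff proof of uniform rigidity in Lemma \ref{lem:rig} is the ``rigidity with a hole'' argument from the theory of dislocations \cite{SZ,GMS}. From \cite{EPT} we retain the upper bound constructions (in slightly simpler form), the estimates on traces and on the mean displacement across the core, and the splitting of the work into rigid and elastic parts, for which see also \cite{MM}. The idea of applying rigidity to the deformation minus the Flamant field appears at the end of their proof \cite[Section 6.3]{EPT}. Here it enters the lower bound itself, which is what makes the intermediate steps unnecessary.

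\subsection{Setup}
We fix a sequence $(\delta,\e)\to(0,0)$ and usually suppress the dependence on it. The relevant scales are
\begin{equation}\label{eq:scales}
s=\max\{\delta,\e\},\qquad L=\log\frac1s,\qquad t=\frac{\e}{L},\qquad h=\frac{\e}{\sqrt L}.
\end{equation}
Here $s$ is the core radius, $t$ is the size of the force, and $h^2$ is the size of the energy. Note that
\[
t\ll h\ll\e\qquad\text{and}\qquad h^2=t\e=t^2L.
\]
Further notation is collected in Section \ref{ssec:notation}.

\subsubsection{Elastic energy}
Let $0<\beta-\alpha<2\pi$. In polar coordinates, put $\Omega_{\rho,\rho'}=\{\rho<r<\rho',\ \alpha<\theta<\beta\}$ and $\Omega_\rho=\Omega_{\rho,1}$. A deformation $\by:\Omega_\delta\to\R^2$ has energy
\[
E(\by)=\int_{\Omega_\delta}W(\nabla\by)\,d\bx,
\]
where $W:\R^{2\times2}\to[0,\infty]$ is a Borel function. Writing $d(\bF)=\operatorname{dist}(\bF,SO(2))$, we assume as in \cite{EPT} that
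\begin{enumerate}[label=(H\arabic*)]
\item $W(\bR\bF)=W(\bF)$ for all $\bR\in SO(2)$ and all $\bF$, and $W(\bI)=0$;
\item $W(\bI+\bF)=Q(\bF)+o(|\bF|^2)$ as $\bF\to\mathbf{0}$, where the quadratic form $Q(\bF)=\frac12\langle\C\bF,\bF\rangle\ge0$ vanishes exactly on skew-symmetric matrices;
\item $W$ is bounded on each compact subset of $\{\det\bF>0\}$;
\item $W\ge c_0(d^2+d^p)$ for some $c_0>0$ and $p\ge2$.
\end{enumerate}
The self-adjoint tensor $\C$ annihilates skew-symmetric matrices and is positive definite on symmetric ones. We denote its inverse on the latter by $\C^{-1}$.

\subsubsection{Displacement problem}
Given $\bu^\pm=\bu^\pm_\de\in W^{1,\infty}((\alpha,\beta);\R^2)$, let
\[
\Ed=\inf\big\{E(\by):\ \by\in W^{1,p}(\Omega_\delta;\R^2),\ (\by-\bx)|_{r=\delta}=\e\bu^-,\ (\by-\bx)|_{r=1}=\e\bu^+\big\}.
\]
Write $\bar\bu^\pm$ for the averages of the data and $\mu^\pm=\|(\bu^\pm)'\|_{L^\infty}$. We suppose that
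\begin{equation}\label{eq:data}
\bar\bu^\pm\to\bu_0^\pm,\qquad \sqrt L\,\mu^\pm\to0,\qquad
\limsup\frac\e\delta\,\mu^-<\infty,\qquad
\limsup\frac\e\delta\,\|\be_\theta\cdot(\bu^-)'\|_{L^\infty}<1.
\end{equation}

\subsubsection{Force problem}
Let $\bff^\pm=\bff^\pm_\de\in W^{1/2,2}((\alpha,\beta);\R^2)'$ satisfy
\begin{equation}\label{eq:forces}
\bff:=\int_\alpha^\beta\bff^+\,d\theta=\int_\alpha^\beta\bff^-\,d\theta\to\bff_0,
\qquad \|\bff^\pm\|_*=o(\sqrt L).
\end{equation}
The work of these forces and its largest value on rotations are
\[
V(\by)=\int_\alpha^\beta\big(\bff^+\cdot\by|_{r=1}-\bff^-\cdot\by|_{r=\delta}\big)\,d\theta,
\qquad V^\star=\max_{\bR\in SO(2)}V(\bR\bx).
\]
The force problem is
\[
\Ef=\inf_{\by\in W^{1,p}(\Omega_\delta;\R^2)}\cF(\by),\qquad \cF(\by)=E(\by)-t\big(V(\by)-V^\star\big).
\]
There are three cases:
\[
\text{(a)}\ \ V^\star/\e\to0,\qquad \text{(b)}\ \ V^\star/\e\to V_0\in(0,\infty),\qquad \text{(c)}\ \ V^\star/\e\to\infty.
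\]
In (b) and (c), define $\varphi_\de$ by $V(\bx)=V^\star\cos\varphi_\de$ and $V(\bJ\bx)=V^\star\sin\varphi_\de$, and suppose that $\bR(\varphi_\de)\to\bR(\varphi)$.

A sequence of admissible deformations is \emph{almost minimizing} if $E(\by)=\Ed+o(h^2)$ in the displacement problem, or $\cF(\by)=\Ef+o(h^2)$ in the force problem.

\subsection{Main result}
The Flamant displacement with coefficient $\ba\in\R^2$ is $\uFl^{\ba}=(\log r)\ba+\bu_1^{\ba}(\theta)$, where $\bu_1^{\ba}(\alpha)=\mathbf 0$ and
\begin{equation}\label{eq:u1}
(\bu_1^{\ba})'=\big(2(\C^{-1})_{r\theta rr}\Sigma-\ba\cdot\be_\theta\big)\be_r+(\C^{-1})_{\theta\theta rr}\Sigma\,\be_\theta,
\qquad \Sigma(\theta)=\frac{\ba\cdot\be_r}{(\C^{-1})_{rrrr}}.
\end{equation}
The associated positive definite stiffness matrix and quadratic forms are
\[
\KFl=\int_\alpha^\beta\frac{\be_r\otimes\be_r}{(\C^{-1})_{rrrr}}\,d\theta,\qquad
\QFl(\ba)=\frac12\ba\cdot\KFl\ba,\qquad \QFl^*(\bg)=\frac12\bg\cdot\KFl^{-1}\bg.
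\]
The following is \cite[Theorem 1.2]{EPT}.

\begin{thm}\label{thm:main}
Let $\delta,\e\to0$. If $p=2$, suppose in addition that
\begin{equation}\label{eq:p2}
\log(s/\delta)=o(L).
\end{equation}
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item The minimum energies satisfy $h^{-2}\Ed\to\QFl(\bu_0^+-\bu_0^-)$ and
\begin{equation}\label{eq:limit}
h^{-2}\Ef\to\begin{cases}
\displaystyle\min_{\bR\in SO(2)}\big\{-\QFl^*(\bR^T\bff_0)\big\}&\text{in case (a),}\\
\displaystyle\min_{\bR\in SO(2)}\big\{-\QFl^*(\bR^T\bff_0)+V_0(1-\bR\be_1\cdot\bR(\varphi)\be_1)\big\}&\text{in case (b),}\\
-\QFl^*(\bR(\varphi)^T\bff_0)&\text{in case (c).}
\end{cases}
\end{equation}
\item Let $\{\by\}$ be almost minimizing in either problem. After passing to a subsequence in cases (a) and (b), there are rotations $\bR_\de$ such that
\begin{equation}\label{eq:expansion}
\big\|\nabla\by-\bR_\de(\bI+t\nabla\uFl^{\ba_0})\big\|_{L^2(\Omega_s)}+\|\nabla\by-\bR_\de\|_{L^2(\Omega_{\delta,s})}=o(h).
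\end{equation}
In the displacement problem, $\ba_0=\bu_0^+-\bu_0^-$. In the force problem, $\ba_0=\KFl^{-1}\bR_0^T\bff_0$, where $\bR_0$ attains the minimum in \eqref{eq:limit} in cases (a) and (b), and $\bR_0=\bR(\varphi)$ in case (c).
\item In the displacement problem one can take $\bR_\de=\bI$. In the force problem one can take $\bR_\de$ to be the minimizer of $\|\nabla\by-\bR\|_{L^2(\Omega_\delta)}$ over $\bR\in SO(2)$, which is unique for small $\delta,\e$. It satisfies $\bR_\de\to\bR_0$, and in case (c)
\begin{equation}\label{eq:rate}
\bR_\de=\bR(\varphi_\de)+o\big(\sqrt{\e/V^\star}\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The hypotheses are those of \cite{EPT}, written without a case distinction. There, $\sqrt L\mu^-\to0$ is required only if $\delta\gtrsim h$. If $\delta\ll h$, one requires instead the last condition in \eqref{eq:data} and a bound on $\frac\e\delta\|\be_r\cdot(\bu^-)'\|_{L^\infty}$. Since $\frac\e\delta\mu^-=\frac h\delta\sqrt L\mu^-$, all of \eqref{eq:data} holds in either regime. Likewise, \eqref{eq:p2} is required there only if $\delta\ll\e$, and it is automatic if $\delta\gtrsim\e$. Sequences that alternate between regimes are covered too, because each subsequence has a further subsequence lying in a single regime.
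\end{rem}

Here is the idea of the proof. Given a competitor with $E(\by)\lesssim h^2$, we write
\[
\by=\bR(\bx+\bw_{\ba}+\bv).
\]
The rotation $\bR$ is the best $L^2$ approximation of $\nabla\by$. The map $\bw_{\ba}$ is a truncation of $t\uFl^{\ba}$, with $\ba$ chosen so that the remainder $\bv$ has the same average on the two ends of the wedge. The Flamant stress then does almost no work on $\bv$, and we obtain
\[
E(\by)\ge h^2\QFl(\ba)+c\|\nabla\bv\|_{L^2(\Omega_\delta)}^2-o(h^2).
\]
Comparison with a test function forces $\nabla\bv$ to be negligible, and only the finite-dimensional unknowns $\ba$ and $\bR$ remain. Section \ref{sec:rig} contains the a priori bounds, and Section \ref{sec:stab} proves the inequality above. Sections \ref{sec:disp} and \ref{sec:force} apply it to the two problems.

\subsection{Notation}\label{ssec:notation}
\textit{Vectors and tensors.} Matrices carry the Frobenius product $\langle\cdot,\cdot\rangle$ and norm. The matrix $\bJ$ is the counterclockwise rotation by $\pi/2$, and $\bR(\psi)=\cos\psi\,\bI+\sin\psi\,\bJ$. Indices $r,\theta$ denote components in the polar frame $\be_r,\be_\theta$.

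\textit{Inequalities.} We write $a\lesssim b$ or $a=O(b)$ for a bound with a constant independent of $\delta,\e$, and $a\ll b$ for $a=o(b)$. The parameters $\delta,\e$ are always taken small enough; in particular, $L>2$ and $\delta<1/4$.

\textit{Analysis.} A norm without a subscript is that of $L^2(\Omega_\delta)$. The trace $\bu|_{r=\rho}$ is regarded as a function of $\theta\in(\alpha,\beta)$, and $\bar\bu(\rho)$ is its average. Dual pairings are written as integrals. The $W^{1/2,2}$ seminorm and its dual are
\[
[\bv]^2=\int_\alpha^\beta\!\!\int_\alpha^\beta\frac{|\bv(\theta)-\bv(\theta')|^2}{|\theta-\theta'|^2}\,d\theta\,d\theta',\qquad
\|\bg\|_*=\sup\Big\{\int_\alpha^\beta\bg\cdot\bv\,d\theta:\ [\bv]\le1,\ \int_\alpha^\beta\bv\,d\theta=\mathbf0\Big\}.
\]
Jensen's inequality gives $\|\bv\|_{L^2}\lesssim[\bv]$ when $\bv$ has average zero, so $\|\bg\|_*\lesssim\|\bg\|_{L^2}$.

\section{Geometric rigidity and a priori bounds}\label{sec:rig}

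\subsection{Rigidity for the truncated wedge}
We recall the inequality of Friesecke, James, and M\"uller \cite[Theorem 3.1]{FJM}: for each bounded Lipschitz domain $U\subset\R^2$ there is a constant $C(U)$ such that
\begin{equation}\label{eq:FJM}
\min_{\bR\in SO(2)}\|\nabla\by-\bR\|_{L^2(U)}\le C(U)\,\|d(\nabla\by)\|_{L^2(U)}\qquad\text{for all }\by\in W^{1,2}(U;\R^2).
\end{equation}
By scaling, the same constant serves for all dilates of $U$. We only need $U=\Omega_{1/2}$ and $U=\Omega_0$, which are Lipschitz because $\beta-\alpha<2\pi$.

\begin{lem}\label{lem:rig}
Inequality \eqref{eq:FJM} holds on $\Omega_\delta$ with a constant independent of $\delta$.
\end{lem}

\begin{proof}
The sector $A=\Omega_{\delta,2\delta}$ is a dilate of $\Omega_{1/2}$. By \eqref{eq:FJM} and Poincar\'e's inequality, there is an affine map $\bl$ with $\nabla\bl\in SO(2)$ and
\[
\|\nabla(\by-\bl)\|_{L^2(A)}+\delta^{-1}\|\by-\bl\|_{L^2(A)}\lesssim\|d(\nabla\by)\|.
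\]
Define $\tilde\by\in W^{1,2}(\Omega_0;\R^2)$ to be $\bl$ for $r\le\delta$, $\bl+(r/\delta-1)(\by-\bl)$ on $A$, and $\by$ for $r\ge2\delta$. The last display gives $\|\nabla\tilde\by-\nabla\by\|\lesssim\|d(\nabla\by)\|$. Since $d(\nabla\tilde\by)=0$ for $r<\delta$, it follows that $\|d(\nabla\tilde\by)\|_{L^2(\Omega_0)}\lesssim\|d(\nabla\by)\|$. Now apply \eqref{eq:FJM} to $\tilde\by$ on $\Omega_0$ and use the triangle inequality.
\end{proof}

\subsection{Estimates on traces}
Let $\bu\in W^{1,2}(\Omega_\delta;\R^2)$ and $\delta\le\rho\le1$. Then
\begin{equation}\label{eq:trace}
[\bu|_{r=\rho}]\lesssim\|\nabla\bu\|.
\end{equation}
Indeed, the arc $r=\rho$ bounds a dilate of $\Omega_{1/2}$ inside $\Omega_\delta$, namely $\Omega_{\rho,2\rho}$ or $\Omega_{\rho/2,\rho}$. The seminorm and the Dirichlet integral are invariant under dilations. So \eqref{eq:trace} follows from Poincar\'e's inequality on $\Omega_{1/2}$ and the boundedness of the trace map $W^{1,2}(\Omega_{1/2})\to W^{1/2,2}(\partial\Omega_{1/2})$ \cite{Leo}. By the definition of $\|\cdot\|_*$, we deduce that
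\begin{equation}\label{eq:resultant}
\int_\alpha^\beta\bg\cdot\bu|_{r=\rho}\,d\theta=\Big(\int_\alpha^\beta\bg\,d\theta\Big)\cdot\bar\bu(\rho)+O\big(\|\bg\|_*\|\nabla\bu\|\big).
\end{equation}
Finally, for bounded $\bg(\theta)$ and $\delta\le\rho\le\rho'\le1$, integration along rays gives
\begin{equation}\label{eq:rays}
\int_\alpha^\beta\bg\cdot\big(\bu|_{r=\rho'}-\bu|_{r=\rho}\big)\,d\theta=\int_{\Omega_{\rho,\rho'}}\frac{\bg\cdot\partial_r\bu}{r}\,d\bx.
\end{equation}

\subsection{Optimal rotations}\label{ssec:opt}
Call $\bR\in SO(2)$ \emph{optimal} for $\by$ if it minimizes $\|\nabla\by-\bR\|$. Equivalently, $\bR$ maximizes $\langle\bF,\bR\rangle$, where $\bF$ is the average of $\nabla\by$ over $\Omega_\delta$. We have
\[
\langle\bF,\bR(\psi)\rangle=\langle\bF,\bI\rangle\cos\psi+\langle\bF,\bJ\rangle\sin\psi,
\]
and the two coefficients do not both vanish for $\bF$ near $SO(2)$. For such $\bF$, the optimal rotation is therefore unique and is a smooth function of $\bF$.

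To each $\by\in W^{1,p}(\Omega_\delta;\R^2)$ of finite energy we associate an optimal rotation $\bR$ and the quantities
\begin{equation}\label{eq:assoc}
X=\frac{E(\by)}{h^2},\qquad \bu=\bR^T\by-\bx,\qquad \ba=\frac{\bar\bu(1)-\bar\bu(\delta)}{\e}.
\end{equation}
The next lemma shows that the core contributes little to $\ba$. This is the only place where we use the exponent $p$ in (H4) or the condition \eqref{eq:p2}.

\begin{lem}\label{lem:apriori}
There is a sequence $\omega\to0$ such that, uniformly in $\by$,
\[
\|\nabla\bu\|\lesssim hX^{1/2},\qquad |\bar\bu(s)-\bar\bu(\delta)|\lesssim\omega\,\e X^{1/p},\qquad |\ba|\lesssim1+X^{1/2}.
\]
\end{lem}

\begin{proof}
As $|\nabla\bu|=|\nabla\by-\bR|$, the first bound follows from Lemma \ref{lem:rig} and (H4). The diameter of $SO(2)$ is less than $3$, so $|\nabla\bu|\le2d(\nabla\by)$ wherever $|\nabla\bu|\ge6$. Hence
\[
|\nabla\bu|^p\le6^{p-2}|\nabla\bu|^2+2^pd^p(\nabla\by),\qquad\text{and so}\qquad\|\nabla\bu\|_{L^p(\Omega_\delta)}^p\lesssim h^2X.
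\]
For the second bound we may assume that $\delta<s=\e$. Apply \eqref{eq:rays} with constant $\bg$, followed by H\"older's inequality with $q=p/(p-1)$:
\[
|\bar\bu(s)-\bar\bu(\delta)|\lesssim\Big(\int_\delta^\e r^{1-q}\,dr\Big)^{1/q}\Big(\frac{\e^2X}{L}\Big)^{1/p}.
\]
If $p>2$, the first factor is $\lesssim\e^{1-2/p}$, and we take $\omega=L^{-1/p}$. If $p=2$, we take $\omega=(L^{-1}\log(s/\delta))^{1/2}$, which tends to zero by \eqref{eq:p2}. In the same way, \eqref{eq:rays} and the Cauchy--Schwarz inequality give $|\bar\bu(1)-\bar\bu(s)|\lesssim\sqrt L\,\|\nabla\bu\|\lesssim\e X^{1/2}$. Adding the two estimates proves the third bound.
\end{proof}

\section{Stability of the Flamant solution}\label{sec:stab}

\subsection{The truncated Flamant field}
We have $r\nabla\uFl^{\ba}=\ba\otimes\be_r+(\bu_1^{\ba})'\otimes\be_\theta$. By \eqref{eq:u1}, the $rr$, $r\theta$, and $\theta\theta$ components of its symmetric part are $(\C^{-1})_{rrrr}\Sigma$, $(\C^{-1})_{r\theta rr}\Sigma$, and $(\C^{-1})_{\theta\theta rr}\Sigma$. Thus the Flamant stress and its resultant are
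\begin{equation}\label{eq:stress}
\C\nabla\uFl^{\ba}=\frac{\Sigma}{r}\,\be_r\otimes\be_r,\qquad\int_\alpha^\beta\Sigma\,\be_r\,d\theta=\KFl\ba.
\end{equation}
We truncate $t\uFl^{\ba}$ by setting
\[
\bw_{\ba}=\begin{cases}
t\big((\log r)\ba+\chi(r)\bu_1^{\ba}(\theta)\big)&\text{if }r\ge s,\\
-\e\ba&\text{if }r\le s,
\end{cases}
\qquad\text{where }\chi(r)=\min\Big\{1,\log\frac rs,\log\frac1r\Big\}.
\]
This map is Lipschitz, depends linearly on $\ba$, and vanishes at $r=1$. It satisfies $|\nabla\bw_{\ba}|\lesssim|\ba|\,t\,\ind/r$, and it equals $t\uFl^{\ba}$ for $es<r<1/e$. Consequently,
\begin{gather}
\|\nabla\bw_{\ba}\|_{L^\infty}\lesssim|\ba|/L,\qquad\|\nabla\bw_{\ba}\|\lesssim|\ba|h,\qquad\|\nabla\bw_{\ba}\|_{L^1}\lesssim|\ba|t,\label{eq:w}\\
\|\nabla\bw_{\ba}-t\,\ind\nabla\uFl^{\ba}\|\lesssim|\ba|t.\label{eq:wFl}
\end{gather}

\begin{lem}\label{lem:work}
If $|\ba|\lesssim1$ and $\bv\in W^{1,2}(\Omega_\delta;\R^2)$ satisfies $\|\nabla\bv\|\lesssim h$, then
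\begin{equation}\label{eq:work}
\int_{\Omega_\delta}\langle\C\nabla\bw_{\ba},\nabla\bv\rangle\,d\bx=t\,\KFl\ba\cdot\big(\bar\bv(1)-\bar\bv(s)\big)+o(h^2).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\int_{\Omega_\delta}Q(\nabla\bw_{\ba})\,d\bx=h^2\QFl(\ba)+o(h^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:wFl} and \eqref{eq:stress}, the left side of \eqref{eq:work} is $t\int_{\Omega_s}r^{-1}\Sigma\,\be_r\cdot\partial_r\bv\,d\bx+O(th)$. Apply \eqref{eq:rays} and then \eqref{eq:resultant} with $\bg=\Sigma\be_r$. This gives the right side, with an error $O(th)=o(h^2)$. For \eqref{eq:energy}, take $\bv=\bw_{\ba}$ and use $t\e=h^2$.
\end{proof}

\subsection{A pointwise inequality}
We expand $W$ about a matrix $\bI+\bG$ close to the identity. The increment $\bH$ is not required to be small.

\begin{lem}\label{lem:point}
For each $\eta>0$ there is $\kappa>0$ such that, for $|\bG|\le\kappa$ and all $\bH\in\R^{2\times2}$,
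\begin{equation}\label{eq:point}
W(\bI+\bG+\bH)\ge Q(\bG)+\langle\C\bG,\bH\rangle+c_0\,d^2(\bI+\bH)-\eta\big(|\bG|^2+|\bH|^2\big).
\end{equation}
\end{lem}

\begin{proof}
By (H2), there is $\lambda>0$ such that $|W(\bI+\bF)-Q(\bF)|\le\frac\eta3|\bF|^2$ for $|\bF|\le2\lambda$. Let $\kappa\le\lambda$. If $|\bH|\le\lambda$, then \eqref{eq:point} follows from the two inequalities
\begin{align*}
W(\bI+\bG+\bH)&\ge Q(\bG)+\langle\C\bG,\bH\rangle+Q(\bH)-\tfrac{2\eta}3\big(|\bG|^2+|\bH|^2\big),\\
Q(\bH)&\ge W(\bI+\bH)-\tfrac\eta3|\bH|^2\ge c_0\,d^2(\bI+\bH)-\tfrac\eta3|\bH|^2.
\end{align*}
Now let $|\bH|>\lambda$. Since $d$ is $1$-Lipschitz and $d(\bI+\bH)\le|\bH|$,
\[
W(\bI+\bG+\bH)\ge c_0\,d^2(\bI+\bG+\bH)\ge c_0\,d^2(\bI+\bH)-2c_0|\bG||\bH|.
\]
As $|\bG|\le\frac\kappa\lambda|\bH|$, the sum $Q(\bG)+\langle\C\bG,\bH\rangle+2c_0|\bG||\bH|$ is at most $C\frac\kappa\lambda|\bH|^2$, with $C$ depending only on $\C$ and $c_0$. It remains to choose $\kappa\le\eta\lambda/C$.
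\end{proof}

\subsection{The stability inequality}
The next result makes no reference to boundary conditions or loads.

\begin{prop}\label{prop:stab}
There is $c>0$ with the following property. Let $\by\in W^{1,p}(\Omega_\delta;\R^2)$ be a sequence with $E(\by)\lesssim h^2$. Define $\bR,\bu,\ba$ as in \eqref{eq:assoc} and put $\bv=\bu-\bw_{\ba}$. Then $\bR$ is unique for small $\delta,\e$, we have $|\ba|\lesssim1$ and $\|\nabla\bv\|\lesssim h$, and
\begin{equation}\label{eq:stab}
E(\by)\ge h^2\QFl(\ba)+c\|\nabla\bv\|^2-o(h^2).
\end{equation}
If moreover $\ba\to\ba_0$ and $\|\nabla\bv\|=o(h)$, then \eqref{eq:expansion} holds with $\bR_\de=\bR$.
\end{prop}

\begin{proof}
\textit{Step 1: Expansion of the energy.} Lemma \ref{lem:apriori} and \eqref{eq:w} show that $|\ba|\lesssim1$, that $\nabla\bu$, $\nabla\bw_{\ba}$, and $\nabla\bv$ are $O(h)$ in $L^2$, and that $\nabla\bw_{\ba}\to\mathbf0$ uniformly. By (H1), $W(\nabla\by)=W(\bI+\nabla\bw_{\ba}+\nabla\bv)$. For any fixed $\eta$ and small enough $\delta,\e$, we may therefore integrate \eqref{eq:point} with $\bG=\nabla\bw_{\ba}$ and $\bH=\nabla\bv$. The last term contributes $O(\eta h^2)$. Since $\eta$ is arbitrary, Lemma \ref{lem:work} yields
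\[
E(\by)\ge h^2\QFl(\ba)+t\,\KFl\ba\cdot\big(\bar\bv(1)-\bar\bv(s)\big)+c_0\|d(\bI+\nabla\bv)\|^2-o(h^2).
\]
The second term on the right is $o(t\e)=o(h^2)$. Indeed, by the choice of $\ba$ and Lemma \ref{lem:apriori},
\[
\bar\bv(1)-\bar\bv(s)=\bar\bu(1)-\bar\bu(s)-\e\ba=\bar\bu(\delta)-\bar\bu(s)=o(\e).
\]

\textit{Step 2: Rigidity of the remainder.} The average of $\nabla\by$ is $\bR+O(h)$, so $\bR$ is unique by Section \ref{ssec:opt}. The optimal rotation for $\bx+\bu=\bR^T\by$ is $\bI$. Let $\bS$ be the optimal rotation for $\bx+\bv$. The averages of $\bI+\nabla\bu$ and $\bI+\nabla\bv$ both tend to $\bI$, and they differ by $O(t)$ because of the $L^1$ bound in \eqref{eq:w}. As the optimal rotation depends smoothly on the average, $|\bS-\bI|\lesssim t$. Lemma \ref{lem:rig} now gives
\[
\|\nabla\bv\|\lesssim\|\bI+\nabla\bv-\bS\|+|\bS-\bI|\lesssim\|d(\bI+\nabla\bv)\|+t.
\]
Since $t=o(h)$, this and Step 1 prove \eqref{eq:stab}.

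\textit{Step 3: The last assertion.} We have
\[
\bR^T\nabla\by-\bI-t\,\ind\nabla\uFl^{\ba_0}=\nabla\bv+\nabla\bw_{\ba-\ba_0}+\big(\nabla\bw_{\ba_0}-t\,\ind\nabla\uFl^{\ba_0}\big).
\]
Each of the three terms on the right is $o(h)$ in $L^2$, by assumption, \eqref{eq:w}, and \eqref{eq:wFl}.
\end{proof}

\section{The displacement problem}\label{sec:disp}

Here the boundary conditions determine $\ba$ and $\bR$ to leading order. The test function is a Flamant field corrected by two boundary layers.

\begin{proof}[Proof of Theorem \ref{thm:main} for the displacement problem]
\textit{Step 1: The upper bound.} Let $\ba_0=\bu_0^+-\bu_0^-$ and $\bb=\bar\bu^+-\bar\bu^-$, so that $\bb\to\ba_0$. For a constant $M\ge1$ chosen below, put $\zeta(r)=(1-\frac{r-\delta}{M\delta})_+$ and
\[
\hat\by=\bx+\e\bar\bu^++\bw_{\bb}+\bz,\qquad
\bz=\e\,\zeta(r)\,(\bu^--\bar\bu^-)+\e\,(2r-1)_+\,(\bu^+-\bar\bu^+).
\]
This Lipschitz map is admissible once $(M+1)\delta<1/2$. Let $\Lambda=\Omega_{\delta,(M+1)\delta}$. Since $|\bu^\pm-\bar\bu^\pm|\le2\pi\mu^\pm$, we have $|\nabla\bz|\lesssim\e\mu^-/\delta$ on $\Lambda$ and $|\nabla\bz|\lesssim\e\mu^+$ elsewhere. For fixed $M$, it follows from \eqref{eq:data} that
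\[
\|\nabla\bz\|\lesssim\e(\mu^-+\mu^+)=o(h).
\]
Outside $\Lambda$, $\nabla\hat\by\to\bI$ uniformly. So (H2) and \eqref{eq:energy} give
\[
\int_{\Omega_\delta\setminus\Lambda}W(\nabla\hat\by)\,d\bx\le\int_{\Omega_\delta}Q(\nabla\bw_{\bb}+\nabla\bz)\,d\bx+o(h^2)=h^2\QFl(\ba_0)+o(h^2).
\]
On $\Lambda$,
\[
\nabla\hat\by=(\bI+\bmm\otimes\be_\theta)-\frac{\e}{M\delta}(\bu^--\bar\bu^-)\otimes\be_r+\nabla\bw_{\bb},\qquad\bmm=\frac{\e\zeta}{r}(\bu^-)'.
\]
By \eqref{eq:data}, $\bmm$ is bounded and $\det(\bI+\bmm\otimes\be_\theta)=1+\bmm\cdot\be_\theta$ is bounded below by a positive constant, both independently of $M$. The other two terms are $O(1/M)$ and $o(1)$ in $L^\infty$. We can thus fix $M$ so that $\nabla\hat\by$ stays in one compact subset of $\{\det\bF>0\}$ for all small $\delta,\e$. On this subset $W(\bF)\lesssim|\bF-\bI|^2$, by (H2) and (H3). Hence
\[
\int_\Lambda W(\nabla\hat\by)\,d\bx\lesssim\int_\Lambda\big(|\nabla\bw_{\bb}|^2+|\nabla\bz|^2\big)\,d\bx\lesssim t^2\log(M+1)+\|\nabla\bz\|^2=o(h^2).
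\]
Altogether, $0\le\Ed\le h^2\QFl(\ba_0)+o(h^2)$. In particular, almost minimizing sequences exist.

\textit{Step 2: The parameters of an almost minimizer.} Let $\{\by\}$ be almost minimizing. By Step 1, Proposition \ref{prop:stab} applies; let $\bR,\bu,\ba,\bv$ be as there. The boundary condition at $r=1$ reads $\bR\bv|_{r=1}=(\bI-\bR)\be_r+\e\bu^+$. Take seminorms, noting that $[(\bI-\bR)\be_r]=|\bI-\bR|\,[\be_r]/\sqrt2$ and $\e[\bu^+]\lesssim\e\mu^+=o(h)$. By \eqref{eq:trace},
\begin{equation}\label{eq:RI}
|\bR-\bI|\lesssim\|\nabla\bv\|+o(h).
\end{equation}
In particular $|\bR-\bI|\lesssim h\ll\e$. Averaging the identity $\bR\bu=(\by-\bx)+(\bI-\bR)\bx$ over each end of the wedge and subtracting, we get $\e\bR\ba=\e\bb+O(h)$. Therefore $\ba\to\ba_0$.

\textit{Step 3: Conclusion.} Step 1 and \eqref{eq:stab} now give
\[
\QFl(\ba_0)+o(1)\ge h^{-2}E(\by)\ge\QFl(\ba_0)+c\,h^{-2}\|\nabla\bv\|^2-o(1).
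\]
Thus $h^{-2}\Ed\to\QFl(\ba_0)$ and $\|\nabla\bv\|=o(h)$. By Proposition \ref{prop:stab}, \eqref{eq:expansion} holds with the rotation $\bR$. It also holds with $\bI$, because $|\bR-\bI|=o(h)$ by \eqref{eq:RI}.
\end{proof}

\section{The force problem}\label{sec:force}

Now $\ba$ and $\bR$ are found by minimization. For $\bS\in SO(2)$, define
\[
P(\bS)=\frac{V^\star-V(\bS\bx)}{\e}\ge0,\qquad\Phi(\bS)=P(\bS)-\QFl^*(\bS^T\bff_0).
\]
Both functions depend on $\delta,\e$. Completing the square gives
\begin{equation}\label{eq:square}
P(\bS)+\QFl(\ba)-\bff_0\cdot\bS\ba=\Phi(\bS)+\QFl\big(\ba-\KFl^{-1}\bS^T\bff_0\big).
\end{equation}
We reduce the force problem to the minimization of $\Phi$, treating the three cases together until the last step.

\begin{proof}[Proof of Theorem \ref{thm:main} for the force problem]
\textit{Step 1: The upper bound.} Let $\bS$ minimize $\Phi$, and put $\bb=\KFl^{-1}\bS^T\bff_0$ and $\hat\by=\bS(\bx+\bw_{\bb})$. By (H1), (H2), \eqref{eq:w}, and \eqref{eq:energy}, $E(\hat\by)=h^2\QFl(\bb)+o(h^2)$. The boundary values of $\bw_{\bb}$ give $V(\hat\by)=V(\bS\bx)+\e\,\bff\cdot\bS\bb$. Since $t/h^2=1/\e$ and $\bff\to\bff_0$, \eqref{eq:square} shows that
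\begin{equation}\label{eq:upper}
h^{-2}\Ef\le h^{-2}\cF(\hat\by)=\min\Phi+o(1).
\end{equation}
Note that $\min\Phi\le\min P=0$.

\textit{Step 2: A bound on the elastic energy.} Let $\by$ have finite energy, and use the notation \eqref{eq:assoc}. Write $V(\by)=V(\bR\bx)+V(\bR\bu)$ and apply \eqref{eq:resultant} to $\bR\bu$ at both ends. By \eqref{eq:forces} and Lemma \ref{lem:apriori}, the error is $o(\sqrt L)\,hX^{1/2}=o(\e)X^{1/2}$. So, uniformly in $\by$,
\begin{equation}\label{eq:F}
h^{-2}\cF(\by)=X+P(\bR)-\bff\cdot\bR\ba+o(1)X^{1/2}\ \ge\ X-C(1+X^{1/2}).
\end{equation}
Together with \eqref{eq:upper}, this shows that $\Ef$ is finite, so almost minimizing sequences exist, and that they satisfy $X\lesssim1$.

\textit{Step 3: The lower bound.} Let $\{\by\}$ be almost minimizing. By Step 2, Proposition \ref{prop:stab} applies, and in particular $\bR$ is unique for small $\delta,\e$. Insert \eqref{eq:stab} in the identity in \eqref{eq:F}, and use \eqref{eq:square} and \eqref{eq:upper}:
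\[
\min\Phi+o(1)\ge h^{-2}\cF(\by)\ge\Phi(\bR)+\QFl\big(\ba-\KFl^{-1}\bR^T\bff_0\big)+c\,h^{-2}\|\nabla\bv\|^2-o(1).
\]
Since $\Phi(\bR)\ge\min\Phi$ and $\QFl$ is positive definite, we conclude that
\begin{equation}\label{eq:reduced}
h^{-2}\Ef=\min\Phi+o(1)=\Phi(\bR)+o(1),\qquad\ba=\KFl^{-1}\bR^T\bff_0+o(1),\qquad\|\nabla\bv\|=o(h).
\end{equation}
Along any subsequence on which $\bR\to\bR_0$, Proposition \ref{prop:stab} then gives \eqref{eq:expansion} with $\bR_\de=\bR$ and $\ba_0=\KFl^{-1}\bR_0^T\bff_0$.

\textit{Step 4: The limiting rotation.} In case (a), $0\le P\le2V^\star/\e\to0$. In cases (b) and (c), write $\bR^\star=\bR(\varphi_\de)$. As $V(\bR(\psi)\bx)=V^\star\cos(\psi-\varphi_\de)$,
\[
P(\bS)=\frac{V^\star}{\e}\big(1-\bS\be_1\cdot\bR^\star\be_1\big)=\frac{V^\star}{4\e}|\bS-\bR^\star|^2.
\]
In cases (a) and (b), therefore, $\Phi$ converges uniformly on $SO(2)$ to the function minimized in \eqref{eq:limit}. By \eqref{eq:reduced}, $h^{-2}\Ef$ tends to the minimum of that function, and every limit point $\bR_0$ of the rotations $\bR$ attains it. Such a point exists because $SO(2)$ is compact.

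In case (c), the inequality $\Phi(\bR)\le\Phi(\bR^\star)+o(1)$ reads
\[
P(\bR)=\frac{V^\star}{4\e}|\bR-\bR^\star|^2\le\QFl^*(\bR^T\bff_0)-\QFl^*\big((\bR^\star)^T\bff_0\big)+o(1).
\]
The right side is bounded and $V^\star/\e\to\infty$, so $\bR-\bR^\star\to\mathbf0$ and $\bR\to\bR(\varphi)$. But then the right side tends to zero. Thus $P(\bR)\to0$, which is \eqref{eq:rate}. Finally, $h^{-2}\Ef=\Phi(\bR)+o(1)\to-\QFl^*(\bR(\varphi)^T\bff_0)$.
\end{proof}

\end{document}
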